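\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=.3em,itemsep=.3em,parsep=0em}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\renewcommand{\thesubsection}{}
\titleformat{\section}{\bf\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}{\bf}{\thesubsection}{0em}{}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{context}[definition]{\indent}
\numberwithin{equation}{definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\sE}{\mathsf{E}_G}
\newcommand{\sK}{\mathsf{K}_{G^\ast}}
\newcommand{\sB}{\mathsf{B}_{G^\vee}}
\newcommand{\sBr}{\mathsf{B}_{G^\vee,\,\mathrm{red}}}
\newcommand{\sR}{\mathsf{R}}
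\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{\large\bf On Gelfand-Graev endomorphism algebras and central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a finite field of characteristic $p$, with Weyl group $W$. We give a short proof of T.-J.~Li's theorem comparing (i) the endomorphism algebra of a Gelfand-Graev representation of $G^F$; (ii) the ring of Brauer characters of the dual finite group; (iii) the ring of functions on $(T^\vee\sslash W)^F$. The isomorphism between (i) and (ii) over $\Z[\frac1{p|W|}]$ is read off from one explicit formula for central elements of the group algebra. A separate congruence argument shows that it holds over $\Z[\frac1p]$, bad primes included.
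\end{abstract}

\tableofcontents

\section{Introduction and main results}

\begin{context}\label{problem}
{\it The problem.}\;--- Let $G$ be a connected reductive group over a finite field $\mathbb{F}_q$ of characteristic $p$, with Frobenius endomorphism $F$. Choose an $F$-stable maximal torus $T$ inside an $F$-stable Borel subgroup, and call $W$ its Weyl group. Let $(G^\ast,T^\ast)$ be the dual pair over $\mathbb{F}_q$, let $(G^\vee,T^\vee)$ be the split dual pair over $\Z$, and put $X=X(T^\vee)=X(T^\ast)=Y(T)$. The endomorphisms dual to $F$ are also written $F$. In \cite{Li}, Tzu-Jan Li compares three rings:
\begin{itemize}
\item $\sE$, a model over $\Z$ for the endomorphism algebra of a Gelfand-Graev representation of $G^F$ (\S\,\ref{E-def});
\item $\sK$, the Grothendieck ring of finite-dimensional $\Fb G^{\ast F}$-modules;
\item $\sB=\sR/I$, where $\sR=\Z[X]^W$ and $I$ is generated by the elements $Ff-f$ with $f\in\sR$; its spectrum is $(T^\vee\sslash W)^F$.
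\end{itemize}
The purpose of this article is to prove his comparison theorem by a shorter route, and then to strengthen it.
\end{context}

\begin{context}\label{analysis}
{\it First analysis.}\;--- Write $\cC$ for the algebra of $\Qb$-valued class functions on the set $(G^{\ast F})_{\mathrm{ss}}$ of semisimple elements of $G^{\ast F}$. Lusztig series and Brauer characters provide identifications
\begin{equation}\label{rational}
\Qb\sE\simeq\cC\simeq\Qb\sK,
\end{equation}
and $\Qb\sB$ maps to $\cC$ by pull-back along
\begin{equation}\label{points}
(G^{\ast F})_{\mathrm{ss}}/\!\sim\;\;\twoheadrightarrow\;(G^\ast_{\mathrm{ss}}/\!\sim)^F\;\simeq\;(T^\vee\sslash W)^F(\Qb).
\end{equation}
The question is whether the integral structures match.

We attach to $f\in\cC$ the central element $z_f\in\Qb G^F$ which acts by $f(x)$ on the Lusztig series of $x$. Its coefficients are given by the Deligne-Lusztig formula for the regular character. When $f$ is a Brauer character, the only denominators in that formula are $|W|$ and a power of $p$, so $\sK$ maps into $\sE$ once these are inverted. The opposite inclusion then follows from the orthogonality relations of $G^{\ast F}$.
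\end{context}

\begin{context}\label{results}
{\sc Main results.}\;---
{\it
\begin{enumerate}[\normalfont(a)]
\item {\normalfont[\S\,\ref{EK}]} The identification (\ref{rational}) restricts to an isomorphism $\Z[\frac1{p|W|}]\sE\simeq\Z[\frac1{p|W|}]\sK$.
\item {\normalfont[\S\S\,\ref{kernel}\,-\,\ref{BK}]} The reduced quotient $\sBr$ of $\sB$ is free over $\Z$, of rank $|(T^\vee\sslash W)^F(\Qb)|=|(G^\ast_{\mathrm{ss}}/\!\sim)^F|$. When $G^\ast_{\mathrm{der}}$ is simply-connected, $\sB$ is reduced and this rank equals $|(G^{\ast F})_{\mathrm{ss}}/\!\sim|$.
\item {\normalfont[\S\S\,\ref{kernel}\,-\,\ref{BK}]} Formal characters give an injective ring homomorphism $\sBr\hookrightarrow\sK$ compatible with (\ref{points}). When $G^\ast_{\mathrm{der}}$ is simply-connected, it is an isomorphism $\sB\simeq\sK$.
\item {\normalfont[\S\,\ref{integral}]} For every $G$, statement {\normalfont(a)} holds with $\Z[\frac1p]$ in place of $\Z[\frac1{p|W|}]$.
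\end{enumerate}
Consequently, if $G^\ast_{\mathrm{der}}$ is simply-connected, then $\Lambda\sB\simeq\Lambda\sE$ for every commutative ring $\Lambda$ in which $p$ is invertible.}

Statements (a)--(c) are the general results of \cite[\S\,1.3]{Li}; by base change they give the theorem of \cite[\S\,1.4]{Li}, where $p|W|$ is inverted. Two special cases are also listed in \cite[\S\,1.3]{Li}. The first is our (d) for $\mathrm{GL}_2$ and $\mathrm{PGL}_2$. The second concerns $\mathrm{SO}_{2n}$ and is not correct as stated; see \S\,\ref{SO}.
\end{context}

\begin{context}\label{history}
{\it Motivation and earlier work.}\;--- The comparison of $\sE$ with $\sB$ is a finite counterpart of the local Langlands correspondence in families, and for $\mathrm{GL}_n$ it was first obtained in that setting \cite{Helm,HM}. Li's proof of (a) passes through Curtis homomorphisms and their integrality, the symmetrizing-form method of Bonnaf\'e and Kessar \cite{BK}, and a Galois descent. His proof of (b) constructs a basis of $\sB$ and counts semisimple classes. Li and Shotton \cite{LS} replaced $|W|$ in (a) by the product of the bad primes, using two self-dual lattices and Lusztig's results on almost characters. Eteve \cite{Eteve} gave a proof by categorical traces, for connected centre and good primes. Statement (d) is expected in \cite{Li} and \cite{LS}; we know of no earlier proof.

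Our proof of (a)--(c) needs no Curtis homomorphism, self-duality statement, basis of $\sB$ or counting formula, and it quotes no result of the papers just named. It does borrow ideas from them. Testing integrality against the coefficient of $1$ goes back to \cite{BK}, and formula (\ref{tau}) is due to Li \cite[\S\,3.8]{Li}. The function $\widetilde\tau(g,\pi)$ of \cite{LS} is, in our notation, $|G^F|_p\,z_\pi(g^{-1})$, and the reductions in steps (1) and (2) of \S\,\ref{integral} follow \cite{LS}.

Central elements constant on Lusztig series are familiar from \cite{BM,BrK,LL}. Eteve \cite{Eteve} constructs a homomorphism from $\sB$ to the centre of the $\ell$-adic group ring, of which \S\,\ref{integral} is an elementary counterpart. In that paragraph, the matrix $D$ is modelled on Dwork's trace formula \cite{Dwork}, and the count of points by a Hecke operator is the one used in Shintani descent \cite{DM85}. The complete intersection argument of \S\,\ref{BK} follows a pattern known from moduli of Langlands parameters \cite{DHKM}.
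\end{context}

\begin{context}
{\it Plan of the article.}\;--- Section \ref{sec-E} introduces $z_f$ and $\sE$, Section \ref{sec-K} proves (a), and Section \ref{sec-B} proves (b) and (c). Section \ref{sec-further}, which is not needed for (a)--(c), proves (d) and discusses $\mathrm{SO}_{2n}$. With $\Lambda=\Z[\frac1{p|W|}]$, and finally $\Lambda=\Z[\frac1p]$, the maps to be studied are
\[
\sR\twoheadrightarrow\sB\twoheadrightarrow\sBr\hookrightarrow\sK\xrightarrow{\;\pi\mapsto z_\pi\;}Z(\Lambda G^F)\xrightarrow{\;z\mapsto ze\;}\Lambda\sE .
\]
\end{context}

\begin{context}\label{notation}
{\it Notation and convention.}\;--- For a $\Z$-module $M$ and a ring $\Lambda$ we put $\Lambda M=\Lambda\otimes_\Z M$. The coefficient of $g$ in an element $z$ of a group ring is $z(g)$. We fix an isomorphism $\Fb^\times\simeq(\Q/\Z)_{p'}$ and an embedding $\kappa:\Fb^\times\hookrightarrow\Qb^\times$. They determine Brauer characters, and the duality $\Irr(S^F)\simeq S^{\ast F}$ between an $F$-stable maximal torus $S\subset G$ and a dual torus $S^\ast\subset G^\ast$. We write $\epsilon_G$ for $-1$ raised to the $\mathbb{F}_q$-rank of $G$.

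For $w\in W$, let $T_w=aTa^{-1}$, where $a^{-1}F(a)$ represents $w$. If $\varphi$ is a function on the $F$-stable maximal tori which is invariant under $G^F$, then the classification of these tori \cite[Ch.\;3]{DM} gives
\begin{equation}\label{average}
\frac1{|G^F|}\sum_S\varphi(S)=\frac1{|W|}\sum_{w\in W}\frac{\varphi(T_w)}{|T_w^F|}.
\end{equation}
\end{context}

\section{Central elements and Gelfand-Graev representations}\label{sec-E}

\subsection{The central elements $z_f$}

\begin{context}\label{DL}
{\it Deligne-Lusztig characters.}\;--- Let $(S,\theta)$ run over the pairs formed by an $F$-stable maximal torus $S$ and a character $\theta\in\Irr(S^F)$. Such a pair has a Deligne-Lusztig character $R_S^\theta$, and by duality it determines a semisimple class of $G^{\ast F}$. We denote by $f(S,\theta)$ the value of $f\in\cC$ on that class. We use three standard facts.
\begin{enumerate}[(a)]
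\item \cite[Ch.\;14]{DM} The constituents of the $R_S^\theta$ with $(S,\theta)$ of class $[x]$ form the Lusztig series of $x$, and these series partition $\Irr(G^F)$.
\item \cite[Prop.\;7.5]{DL} The regular character of $G^F$ is $|G^F|_p^{-1}\sum_{(S,\theta)}\epsilon_G\epsilon_SR_S^\theta$.
\item \cite[Prop.\;3.3]{DL} For $g\in G^F$ and $t\in S^F$, the number $|S^F|^{-1}\sum_\theta\theta(t)R_S^\theta(g)$ is an integer, being a Lefschetz number on a Deligne-Lusztig variety.
\end{enumerate}
\end{context}

\begin{context}\label{zf}
{\it Definition of $z_f$.}\;--- For $f\in\cC$ and $\chi$ in the series of $x$, put $f(\chi)=f(x)$. Let $z_f$ be the central element of $\Qb G^F$ acting by $f(\chi)$ on each $\chi\in\Irr(G^F)$. Then $f\mapsto z_f$ is an algebra homomorphism, and $|G^F|\,z_f(g^{-1})=\sum_\chi f(\chi)\chi(1)\chi(g)$. Applying the linear operator $\chi\mapsto f(\chi)\chi$ to \S\,\ref{DL}(b), and then using (\ref{average}), we get
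\begin{align}
|G^F|_p\,z_f(g^{-1})&=\frac1{|G^F|}\sum_{(S,\theta)}\epsilon_G\epsilon_S\,f(S,\theta)R_S^\theta(g)\label{z1}\\
&=\frac1{|W|}\sum_{w\in W}\frac{\epsilon_G\epsilon_{T_w}}{|T_w^F|}\sum_{\theta}f(T_w,\theta)R_{T_w}^\theta(g).\label{z2}
\end{align}

The group $T_{\mathrm{ad}}^F$, where $T_{\mathrm{ad}}=T/Z(G)$, acts on $G^F$ by conjugation and fixes $z_f$. Indeed, if $t\in T$ and $t^{-1}F(t)\in Z(G)\subset S$, then $t\in G^FS$ by Lang's theorem in $S$. So ${}^t(S,\theta)$ is $G^F$-conjugate to $(S,\theta)$, and $t$ fixes every $R_S^\theta$.
\end{context}

\subsection{The $\Z$-model $\sE$}

\begin{context}\label{GG}
{\it Gelfand-Graev representations.}\;--- Let $U$ be the unipotent radical of our Borel subgroup, so that $|U^F|=|G^F|_p$, and let $U_\bullet$ be generated by the root subgroups of the non-simple positive roots. The elementary abelian $p$-group $V=U^F/U_\bullet^F$ is a product $\prod_iV_i$ indexed by the $F$-orbits of simple roots. Let $\Psi$ be the set of characters of $V$ which are non-trivial on every $V_i$. For $\psi\in\Psi$ put
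\[
e_\psi=\frac1{|U^F|}\sum_{u\in U^F}\psi(u^{-1})u,\qquad\Gamma_\psi=\mathrm{Ind}_{U^F}^{G^F}\psi .
\]
If $\Lambda\subset\Qb$ contains $\frac1p$ and a primitive $p$-th root of unity $\zeta_p$, then $\Gamma_\psi$ is afforded by $\Lambda G^Fe_\psi$, whose endomorphism ring is opposite to $e_\psi\Lambda G^Fe_\psi$. We recall the following from \cite[Sec.\;10]{DL} and \cite[Ch.\;14, in particular Thm.\;14.49]{DM}.
\begin{enumerate}[(a)]
\item $T_{\mathrm{ad}}^F$ acts transitively on $\Psi$.
\item $\Gamma_\psi$ is multiplicity-free, with exactly one constituent in each Lusztig series.
\item $\langle R_S^\theta,\Gamma_\psi\rangle=\epsilon_G\epsilon_S$ for all $(S,\theta)$.
\end{enumerate}
We fix one $\psi\in\Psi$ from now on.
\end{context}

\begin{context}\label{E-def}
{\it Definition of $\sE$.}\;\cite[\S\,2.7]{Li} --- Let $\mathcal{F}_0$ be the $\Z U^F$-module of functions $V\to\Z$ whose sum over each coset of each $V_i$ is zero. Then $\sE$ is the ring of $T_{\mathrm{ad}}^F$-invariants in the centre of $\mathrm{End}_{\Z G^F}(\mathrm{Ind}_{U^F}^{G^F}\mathcal{F}_0)$.

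Put $e=\sum_{\psi'\in\Psi}e_{\psi'}$. In the direct factor $\Z[\frac1p]V$ of $\Z[\frac1p]U^F$ we have $e=\prod_i(1-e_i)$, where $e_i$ is the averaging idempotent of $V_i$. Let $\Lambda\subset\Qb$ be a ring containing $\frac1p$. Then $\Lambda\mathcal{F}_0$ is the common kernel of the $e_i$, namely $\Lambda U^Fe$, and it induces to $\Lambda G^Fe$. Endomorphisms, centres and invariants commute with the flat base change $\Z\to\Lambda$, so
\begin{equation}\label{E-formula}
\Lambda\sE=Z(e\Lambda G^Fe)^{T_{\mathrm{ad}}^F}.
\end{equation}
\end{context}

\begin{context}\label{E-rational}
{\sc Lemma.}\;--- {\it Both of the following algebra homomorphisms are bijective:}
\[
\cC\xrightarrow{\;f\mapsto z_fe\;}\Qb\sE\xrightarrow{\;h\mapsto he_\psi\;}e_\psi\Qb G^Fe_\psi .
\]

{\it Proof.} The maps are well defined by \S\,\ref{zf} and (\ref{E-formula}). Their composite is bijective by \S\,\ref{GG}(b) and Schur's lemma. The second map is injective: if $he_\psi=0$, then $he_{\psi'}=0$ for all $\psi'$ by \S\,\ref{GG}(a), so $h=he=0$. \qed

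This is the first identification in (\ref{rational}).
\end{context}

\section{The Grothendieck ring on the dual side}\label{sec-K}

\begin{context}\label{Brauer}
{\it Brauer characters and the Steinberg character.}\;--- The $p$-regular elements of $G^{\ast F}$ are its semisimple elements. Brauer characters therefore identify $\sK$ with a subring of $\cC$ such that $\Qb\sK=\cC$. If $\eta$ is an ordinary character of $G^{\ast F}$, its restriction $\eta'$ to the semisimple elements lies in $\sK$ \cite[Sec.\;18]{Serre}.

The Steinberg character $\St$ of $G^{\ast F}$ vanishes outside the semisimple elements. On them, its values are powers of $p$ up to sign \cite[Ch.\;9]{DM}. Moreover \cite[Cor.\;7.15]{DL},
\begin{equation}\label{St2}
\St^2=\frac1{|W|}\sum_{w\in W}\mathrm{Ind}_{T_w^{\ast F}}^{G^{\ast F}}\mathbf{1}.
\end{equation}
If $c$ runs over the values of $\St'^{\,2}$, then $\prod_c(\St'^{\,2}-c)=0$. The constant term of this equation is a power of $p$ up to sign, so $\St'^{\,2}$ is a unit of $\Z[\frac1p]\sK$.
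\end{context}

\subsection{Comparison between $\sK$ and $\sE$}

\begin{context}\label{easy}
{\sc Lemma.}\;--- {\it For $\pi\in\sK$ we have $z_\pi\in\Z[\frac1{p|W|}]G^F$.}

{\it Proof.} The restriction of $\pi$ to the abelian $p'$-group $T_w^{\ast F}\simeq\Irr(T_w^F)$ is a virtual character. So $\theta\mapsto\pi(T_w,\theta)$ is an integral combination of the functions $\theta\mapsto\theta(t)$ with $t\in T_w^F$. By \S\,\ref{DL}(c), each term of the sum over $w$ in (\ref{z2}) is an integer. \qed
\end{context}

\begin{context}\label{EK}
{\sc Theorem.}\;--- {\it Let $N$ be a positive multiple of $p$ such that $z_\pi\in\Z[\frac1N]G^F$ for all $\pi\in\sK$; by \S\,\ref{easy}, $N=p|W|$ will do. Then $\pi\mapsto z_\pi e$ is an isomorphism $\Z[\frac1N]\sK\simeq\Z[\frac1N]\sE$. Over $\Lambda=\Z[\frac1N,\zeta_p]$, both sides are identified with $e_\psi\Lambda G^Fe_\psi$.}

{\it Proof.} The map is well defined by (\ref{E-formula}). As $\Lambda$ is free over $\Z[\frac1N]$, we may test bijectivity over $\Lambda$, where \S\,\ref{E-rational} gives injections
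\[
\Lambda\sK\hookrightarrow\Lambda\sE\hookrightarrow e_\psi\Lambda G^Fe_\psi .
\]
It thus suffices to show that every $f\in\cC$ with $z_fe_\psi\in\Lambda G^F$ lies in $\Lambda\sK$.

For any $\varphi\in\cC$ we have $|U^F|(z_\varphi e_\psi)(1)=\sum_{u\in U^F}z_\varphi(u^{-1})\psi(u^{-1})$. Insert (\ref{z2}), and use \S\,\ref{GG}(c), (\ref{St2}) and Frobenius reciprocity. This gives
\begin{equation}\label{tau}
|U^F|(z_\varphi e_\psi)(1)=\frac1{|W|}\sum_{w\in W}\frac1{|T_w^{\ast F}|}\sum_{t\in T_w^{\ast F}}\varphi(t)
=\frac1{|G^{\ast F}|}\sum_{x\in(G^{\ast F})_{\mathrm{ss}}}\St(x)^2\varphi(x).
\end{equation}
Take $\varphi=\eta'f$ with $\eta\in\Irr(G^{\ast F})$. Then $z_\varphi e_\psi=z_{\eta'}\cdot z_fe_\psi\in\Lambda G^F$, so (\ref{tau}) lies in $\Lambda$. By orthogonality, the function $\St^2f$, extended by zero to $G^{\ast F}$, is a $\Lambda$-linear combination of ordinary characters. Restricting to semisimple elements, we obtain $\St'^{\,2}f\in\Lambda\sK$. Since $\St'^{\,2}$ is a unit of this ring, $f\in\Lambda\sK$. \qed
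\end{context}

\section{The algebra of the fixed-point scheme}\label{sec-B}

\subsection{The reduced ring $\sBr$}

\begin{context}\label{B-points}
{\it Points of $\sB$.}\;--- On $X$, the map $F$ is $q$ times an automorphism of finite order normalizing $W$. For $w\in W$ we thus have $\det(F-w)\equiv\pm1\pmod p$, so the group $X_w=X/(F-w)X$ is finite of order prime to $p$.

Let $k$ be an algebraically closed field. Every ring homomorphism $\sR\to k$ extends to a homomorphism $\xi:\Z[X]\to k$, unique up to $W$ \cite[Ch.\;V, \S\,2, no.\;2]{BouAC}. Hence
\begin{equation}\label{factor}
\xi(I)=0\iff\xi\circ F=\xi\circ w\ \text{ for some }w\iff\xi\text{ factors through some }\Z[X_w].
\end{equation}
For $k=\Qb$, these $\xi$ are exactly the characters $\xi_t:\lambda\mapsto\kappa(\lambda(t))$ with $t\in T^\ast$ and $F(t)\in Wt$. The semisimple classes of $G^\ast$ are the $W$-orbits in $T^\ast$, and each $F$-stable class meets $G^{\ast F}$ by Lang's theorem. This yields the bijection and the surjection in (\ref{points}).
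\end{context}

\begin{context}\label{gamma}
{\it The restriction map.}\;--- Formal characters identify $\sR$ with the Grothendieck ring of algebraic representations of $G^\ast$ \cite[Ch.\;II.2]{Jantzen}. Restriction to $G^{\ast F}$ is then a ring homomorphism $\gamma:\sR\to\sK$. If $x\in(G^{\ast F})_{\mathrm{ss}}$ is conjugate in $G^\ast$ to $t\in T^\ast$, its eigenvalues on a representation are the values of the weights at $t$. Therefore
\begin{equation}\label{gamma-formula}
\gamma(f)(x)=\xi_t(f),
\end{equation}
which says that $\gamma$ is pull-back along (\ref{points}).

When $G^\ast_{\mathrm{der}}$ is simply-connected, Steinberg's restriction theorem states that every simple $\Fb G^{\ast F}$-module is the restriction of an algebraic representation (\cite[Thm.\;7.4]{Steinberg}; \cite[Appendix, Prop.\;1.3]{Herzig}). In that case $\gamma$ is surjective.
\end{context}

\begin{context}\label{kernel}
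{\sc Proposition.}\;--- {\it We have $\ker\gamma=\sqrt I$. Thus $\sBr$ embeds in $\sK$, and it is free over $\Z$ of rank $|(T^\vee\sslash W)^F(\Qb)|=|(G^\ast_{\mathrm{ss}}/\!\sim)^F|$.}

{\it Proof.} By (\ref{gamma-formula}) and \S\,\ref{B-points}, $f\in\ker\gamma$ if and only if $f$ is killed by all $\Qb$-valued characters of all the finite groups $X_w$. This means that $f$ has image zero in every $\Z[X_w]$. By (\ref{factor}), such an $f$ lies in every prime ideal containing $I$, hence in $\sqrt I$. Conversely, an element of $\sqrt I$ is killed by all those characters, again by (\ref{factor}).

So $\sBr$ is a subring of $\sK$, and is free of finite rank. Being reduced, it has as many $\Qb$-points as its rank. \qed
\end{context}

\subsection{Comparison between $\sB$ and $\sK$}

\begin{context}\label{BK}
{\sc Theorem.}\;--- {\it If $G^\ast_{\mathrm{der}}$ is simply-connected, then $\sB$ is reduced and $\gamma$ induces an isomorphism $\sB\simeq\sK$. In particular $\sB$ has rank $|(G^{\ast F})_{\mathrm{ss}}/\!\sim|$.}

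{\it Proof.} By \S\S\,\ref{gamma}\,-\,\ref{kernel}, we only have to show that the nilradical $\mathfrak n$ of $\sB$ is zero. Note that $\sB$ is a finitely generated $\Z$-module, because it is noetherian and $\sBr$ is such a module.

(1) {\it $\sB$ is torsion-free.} The hypothesis allows us to lift the fundamental weights to $X$. Their orbit sums generate $\sR$ as a polynomial ring over $\Z[X^W]$, by the usual triangularity with respect to dominant weights \cite[Ch.\;VI, \S\,3, no.\;4]{BouLie}. So $\sR$ is a ring of polynomials and Laurent polynomials over $\Z$ in $d=\mathrm{rank}\,X$ variables $y_1,\dots,y_d$, and $I$ is generated by the $d$ elements $Fy_j-y_j$.

As $\sBr$ is finite free over $\Z$, each minimal prime over $I$ comes from a maximal ideal of $\Q\sR$. It thus has height $d$ and contains no nonzero integer. In a regular ring, an ideal of height $d$ with $d$ generators has no embedded prime \cite[Thm.\;17.6]{Matsumura}. Hence no nonzero integer is a zero divisor in $\sB$.

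(2) {\it $\sB/p\sB$ is reduced.} Choose $\delta\ge1$ with $F^\delta=q^\delta$ on $X$. For $f\in\sR$, the difference $F^\delta f-f^{q^\delta}$ lies in $\sR\cap p\Z[X]=p\sR$. So every $b\in\sB/p\sB$ satisfies $b^{q^\delta}=b$.

By (2) we have $\mathfrak n\subset p\sB$. By (1) this gives $\mathfrak n=p\mathfrak n$, and $\mathfrak n$ is a free $\Z$-module of finite rank. So $\mathfrak n=0$. \qed

This completes the proof of \S\,\ref{results}(a)--(c).
\end{context}

\section{Further discussions}\label{sec-further}

\subsection{On the identification over $\Z[\frac1p]$}

To remove $|W|$, we shall recognize a sum over a Weyl group as a trace to which the following lemma applies.

\begin{context}\label{lattice}
{\sc Lemma.}\;--- {\it Let $A$ and $M$ be commuting square matrices over $\Z$, and let $\nu\geq1$. If $A^2\equiv cA\pmod{\nu^2}$ for some multiple $c$ of $\nu$, then $\nu$ divides $\Tr(AM)$.}

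{\it Proof.} Let $L$ be the standard lattice. The lattice $L+\nu^{-1}AL$ is stable under both $\nu^{-1}A$ and $M$, so $\nu^{-1}AM$ has integral trace. \qed
\end{context}

\begin{context}\label{integral}
{\sc Theorem.}\;--- {\it For every $G$ and every $\pi\in\sK$ we have $z_\pi\in\Z[\frac1p]G^F$. Hence \S\,\ref{EK} applies with $N=p$.}

{\it Proof.} (1) {\it Reduction to algebraic characters.} Let $\widetilde G=(G\times T)/Z$, where $Z$ is the scheme-theoretic centre of $G$. The embedding $G\subset\widetilde G$ is regular. The centre of $\widetilde G$ is a torus, so $\widetilde G^\ast_{\mathrm{der}}$ is simply-connected. If $\widetilde x\in(\widetilde G^{\ast F})_{\mathrm{ss}}$ has image $x$ in $G^\ast$, then any character in the series of $\widetilde x$ restricts to a sum of characters in the series of $x$ \cite[Prop.\;11.7]{Bonnafe}. Thus $z_\pi=z_{\widetilde\pi}$ in $\Qb\widetilde G^F$, where $\widetilde\pi$ is the inflation of $\pi$.

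Replacing $G$ by $\widetilde G$ and using \S\,\ref{gamma}, we may suppose that $\pi$ is the image under $\gamma$ of a finitely supported $W$-invariant function $m:Y(T)\to\Z$. By conjugation, $m$ defines a function on $Y(S)$ for every maximal torus $S$, which we still call $m$.

Our choice of roots of unity identifies $S$ with $(Y(S)\otimes\Z_{(p)})/Y(S)$. If $S$ is $F$-stable, the map $y\mapsto(F-1)^{-1}y$ induces the isomorphism $Y(S)/(F-1)Y(S)\simeq S^F$ which defines the duality \cite[5.2]{DL}. That is, $\theta$ corresponds to $t\in S^{\ast F}$ when $\theta((F-1)^{-1}y)=\kappa(y(t))$ for all $y\in Y(S)=X(S^\ast)$. So
\begin{equation}\label{weights}
\pi(S,\theta)=\sum_{y\in Y(S)}m(y)\,\theta\big((F-1)^{-1}y\big).
\end{equation}

(2) {\it Passage to a centralizer.} Let $g=su$ be the Jordan decomposition of $g\in G^F$, and put $C=C_G(s)^\circ$. The maximal tori containing $s$ are the maximal tori of $C$. The character formula \cite[Thm.\;4.2]{DL} reads
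\[
R_S^\theta(su)=\frac1{|C^F|}\sum_{a\in G^F,\;s\in{}^aS}Q^C_{{}^aS}(u)\;{}^a\theta(s),
\]
where the Green functions $Q^C_S$ take integer values. Substituting in (\ref{z1}), we find
\[
|G^F|_p\,z_\pi(g^{-1})=\frac1{|C^F|}\sum_{S\subset C}\epsilon_G\epsilon_S\,Q_S^C(u)\sum_\theta\pi(S,\theta)\theta(s).
\]
Choose an $F$-stable maximal torus $S_1$ in an $F$-stable Borel subgroup of $C$. Let $W_C$ be its Weyl group in $C$, and let $S_w\subset C$ be of type $w\in W_C$. Then $\epsilon_{S_w}=\sgn(w)\epsilon_{S_1}$, and (\ref{average}) for $C$ gives
\begin{equation}\label{centralizer}
|G^F|_p\,z_\pi(g^{-1})=\pm\frac1{|W_C|}\sum_{w\in W_C}\sgn(w)\,Q_w\,c_w,
\end{equation}
where $Q_w=Q^C_{S_w}(u)$ and $c_w=|S_w^F|^{-1}\sum_\theta\pi(S_w,\theta)\theta(s)$. Let $\nu$ be the prime-to-$p$ part of $|W_C|$. We must show that the sum in (\ref{centralizer}) is an integer divisible by $\nu$.

(3) {\it The numbers $c_w$ are traces.} Let $\Omega\subset Y(S_1)\otimes\Z_{(p)}$ be the coset of $Y(S_1)$ representing $s^{-1}$. It is stable under $F$ and $W_C$. The conjugation from $S_w$ to $S_1$ fixes $s$ and turns $F$ into $wF$. So (\ref{weights}) and orthogonality give
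\[
c_w=\sum_{v\in\Omega}m(wFv-v).
\]
As $wF-1$ is injective, there is a finite nonempty $W_C$-stable subset $\Omega_0\subset\Omega$ containing every $v$ which contributes to one of these sums. Let $P_w$ be the permutation matrix of $w$ on $\Omega_0$, so that $P_w(v,v')=1$ when $v=wv'$. Define an integer matrix on $\Omega_0$ by $D(v',v)=m(Fv-v')$. The invariance of $m$ gives $D(F(w)v',wv)=D(v',v)$ and $m(Fv-w^{-1}v)=m(wFv-v)$. Hence
\begin{equation}\label{Dwork}
DP_w=P_{F(w)}D,\qquad\Tr(P_wD)=c_w .
\end{equation}

(4) {\it The numbers $Q_w$ are traces modulo $\nu$.} Let $\cB$ be the flag variety of $C$, and let $\cB_w$ be the variety of those $b\in\cB$ such that $(b,Fb)$ is in relative position $w$. By definition, $Q_w$ is the Lefschetz number of $u$ on $H_c^\ast(\cB_w,\Q_\ell)$, for any prime $\ell\ne p$.

Suppose that $C$ splits over $\mathbb{F}_{q^\delta}$, and let $k$ be a positive multiple of $\delta$. By the Grothendieck trace formula, the Lefschetz number of $uF^k$ on $\cB_w$ is its number of fixed points (see the proof of \cite[Prop.\;3.3]{DL}). Now $F^\delta$ acts on each lattice $H^i_c(\cB_w,\Z_\ell)/\mathrm{torsion}$ by an automorphism, which has finite order modulo $\nu$. Applying this to each prime $\ell\mid\nu$, we can choose $k$ so divisible that
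\[
q^k\equiv1\pmod{\nu^2},\qquad|\cB_w^{uF^k}|\equiv Q_w\pmod\nu\quad(w\in W_C).
\]

By Lang's theorem, the finite set $\cB^{uF^k}$ is a translate of $\cB^{F^k}$ by an element of $C$. Let $H_w$ be the matrix on $\cB^{uF^k}$ whose $(b,b')$-entry is $1$ if $(b,b')$ is in relative position $w$, and $0$ otherwise. These matrices satisfy Iwahori's relations \cite{Iwahori}: $H_wH_{w'}=H_{ww'}$ when the lengths add, and $H_r^2=(q^k-1)H_r+q^k$ for a simple reflection $r$. Therefore
\begin{equation}\label{Hecke}
H_wH_{w'}\equiv H_{ww'}\pmod{\nu^2}\qquad(w,w'\in W_C).
\end{equation}
Since $F(u)=u$, the map $F$ permutes $\cB^{uF^k}$. Let $\Phi$ be its permutation matrix, so that $\Phi(b',b)=1$ when $b'=Fb$. Then
\begin{equation}\label{Shintani}
\Phi H_w=H_{F(w)}\Phi,\qquad\Tr(H_w\Phi)=|\cB_w^{uF^k}|\equiv Q_w\pmod\nu .
\end{equation}

(5) {\it Conclusion.} Put
\[
A=\sum_{w\in W_C}\sgn(w)\,H_w\otimes P_w,\qquad M=\Phi\otimes D .
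\]
These matrices commute by (\ref{Dwork}) and (\ref{Shintani}), and $A^2\equiv|W_C|A\pmod{\nu^2}$ by (\ref{Hecke}). So \S\,\ref{lattice} gives
\[
\sum_{w\in W_C}\sgn(w)\,Q_w\,c_w\equiv\Tr(AM)\equiv0\pmod\nu.\tag*{\qed}
\]
\end{context}

\subsection{On the reducedness of $\sB$ for general $G^\vee$}

\begin{context}\label{SO}
{\it The example $G=\mathrm{SO}_{2n}$.}\;--- For split $\mathrm{SO}_{2n}$ with $n\geq4$, it is asserted in \cite[\S\,1.3(e)]{Li} that $\sB$ is reduced of rank $2q^n-2q^{n-1}+q^{n-2}$. However, a semisimple group of rank $n$ has $q^n$ semisimple classes stable under $F$ \cite[Thm.\;3.7.6]{Carter}, so by \S\,\ref{kernel} the rank is $q^n$. We now show that $\sB$ is not reduced for $q=7$. In particular, the hypothesis of \S\,\ref{BK} cannot be dropped.

Write $\Z[X]=\Z[z_1^{\pm1},\dots,z_n^{\pm1}]$, so that $Fz_i=z_i^7$, and put
\[
x_i=z_i+z_i^{-1},\qquad\Delta=\prod_i(z_i-z_i^{-1}),\qquad a=\prod_i(x_i-2),\qquad b=\prod_i(x_i+2).
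\]
Then $\Delta^2=ab$. With $P=\Z[\frac12][x_1,\dots,x_n]$, the ring $\sR$ is contained in $P\oplus P\Delta$, the ring of invariants of the even sign changes. Put
\[
\alpha_i=x_i^3+x_i^2-2x_i-1,\qquad\beta_i=x_i^3-x_i^2-2x_i+1,\qquad\alpha=\prod_i\alpha_i,\qquad\beta=\prod_i\beta_i .
\]
Expanding in $z_i$ shows that $Fx_i-2=(x_i-2)\alpha_i^2$ and $F\Delta=\alpha\beta\Delta$. The element $f=(\alpha^2-1)\Delta$ lies in $\sR$, and $f^2=(\alpha^2-1)\,b\,(Fa-a)\in I$.

Define a ring homomorphism $\xi:P\oplus P\Delta\to\mathbb{F}_3[\eta,\varepsilon]/(\eta^2,\varepsilon^2)$ by
\[
(x_1,\dots,x_n)\mapsto(2+\eta,\,-2+\eta,\,2,\dots,2),\qquad\Delta\mapsto\varepsilon;
\]
this is legitimate since $ab\mapsto0$. It sends $(\alpha_1,\beta_1)$ to $(1-\eta,1)$, sends $(\alpha_2,\beta_2)$ to $(-1,-1-\eta)$, and sends the other $\alpha_i$ and $\beta_i$ to $1$. Hence $\xi(Fx_i)=\xi(x_i)$ and $\xi(\alpha\beta)=1$, so $\xi\circ F=\xi$ and $\xi(I)=0$. But $\xi(f)=\eta\varepsilon\neq0$. Thus $f$ defines a nonzero nilpotent element of $\sB$.
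\end{context}

\end{document}
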